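\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Notation}[Lemma]{Notation}

\newtheoremstyle{titled}{2.5ex}{1ex}{\upshape}{0pt}{\bfseries}{.}{0.5em}
  {\thmnumber{#2. }\thmnote{#3}}
\theoremstyle{titled}
\newtheorem{para}[Lemma]{}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dbl}{\rightrightarrows}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

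\title[A non-normal cluster algebra]{A noetherian cluster algebra which is not normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite generation, $g$-vector, grading, integral closure, Krull
domain, Markov quiver, mutation, upper cluster algebra, valuation}

\subjclass[2020]{13F60, 13B22, 13A02, 13F05}

\begin{abstract}
We prove that a cluster algebra need not be integrally closed, not even
when it is finitely generated.

The smallest example is the Markov cluster algebra, which is not
noetherian. The main example comes from a quiver with five vertices. Over
any field of characteristic different from $2$, its cluster algebra is a
finite module over a subalgebra generated by sixteen cluster variables,
and its spectrum is singular along a divisor.

In characteristic zero, we identify the normalisation with the
non-negative part of the upper cluster algebra for a natural grading.
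\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

A quiver determines two commutative rings. The cluster algebra $\cA$ of
Fomin--Zelevinsky \cite{FZ1} is generated by the cluster variables, and
the upper cluster algebra $\cU$ of Berenstein--Fomin--Zelevinsky
\cite{BFZ} is the intersection of the Laurent polynomial rings in the
clusters. The ring $\cU$ is integrally closed by construction. The
definition of $\cA$ gives no such information.

The positive results on $\cA$ apply when it coincides with $\cU$. Muller
\cite{Muller} proved that locally acyclic cluster algebras are finitely
generated and integrally closed, and Benito--Muller--Rajchgot--Smith
\cite{BMRS} showed that their singularities are at worst canonical. On the
negative side, the cluster algebra of the Markov quiver differs from its
upper cluster algebra \cite{BFZ} and is not noetherian \cite{Muller}.
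Garcia Elsener--Lampe--Smertnig \cite{GLS} showed that it is not a Krull
domain either.

This leaves the question of whether every cluster algebra is integrally
closed, cf.\ the problems at the end of \cite{GLS}. It is of particular
interest for finitely generated cluster algebras, where it asks whether
the variety $\operatorname{Spec}\cA$ is normal. We know of no previous
counterexample, finitely generated or not.

In this paper we answer both forms of the question in the negative. The
finitely generated example is the cluster algebra, without frozen
variables, of the quiver with arrows
\[
  1 \dbl 2 \dbl 3 \dbl 1, \qquad
  3 \to \alpha \to 2, \qquad
  2 \to \beta \to 3, \qquad
  \alpha \to \beta .
\]
The Markov quiver on $\{1,2,3\}$ makes this algebra non-negatively graded
and forces its degree zero part to be fixed by a change of sign. The
vertices $\alpha$ and $\beta$ supply enough cluster variables of degree
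zero to make the algebra finitely generated. They also produce an element
of degree zero which is integral over $\cA$ but is not fixed by the change
of sign.

Section \ref{sec:gradings} collects the results we need from the
literature and deduces that the grading is non-negative (Proposition
\ref{pro:degrees}). Gradings were first used to separate $\cA$ from $\cU$
in \cite{BFZ}, and were studied systematically in \cite{Grabowski}. The
use of a Markov subquiver to constrain the $g$-vectors of a larger quiver
goes back to \cite{Muller2}; we rely on a theorem of Cao--Li \cite{CL}.

In Section \ref{sec:Markov} we show that the Markov cluster algebra is not
integrally closed (Theorem \ref{thm:Markov}).

Sections \ref{sec:frames} through \ref{sec:finite} concern the quiver with
five vertices. We establish some identities between its cluster variables,
show that its cluster algebra is not integrally closed (Theorem
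\ref{thm:not_normal}), and prove finite generation (Theorem
\ref{thm:finite}). The last proof adapts Muller's method of covering by
acyclic cluster algebras. No such cover exists in our situation, but for
each valuation we find an acyclic chart after rescaling by the grading.

Section \ref{sec:normalisation} shows that the variety is singular in
codimension one and determines its normalisation.

\section{Gradings and subquivers}
\label{sec:gradings}

This section fixes conventions and states the three results on cluster
algebras which will be used in addition to the Laurent phenomenon.

\begin{Setup}
\label{set:blanket}
Throughout, $k$ is a field of characteristic different from $2$.

Quivers are finite and connected, have at least two vertices, and have no
loops or $2$-cycles. For a quiver $Q$ with vertices $1,\ldots,n$, let
$b_{ij}$ be the number of arrows $i \to j$ minus the number of arrows
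$j \to i$, and set $F = k(x_1,\ldots,x_n)$.

Mutation at $j$ of a seed with cluster $(f_1,\ldots,f_n)$ replaces $f_j$
by the element $f_j'$ given by
\[
  f_j f_j' = \prod_{i \to j} f_i + \prod_{j \to i} f_i .
\]
The right hand side is the \emph{exchange binomial} at $j$. The
$k$-subalgebra of $F$ generated by all cluster variables is $\cA(Q)$, and
the intersection of the Laurent polynomial rings over $k$ in all clusters
is $\cU(Q)$. There are no frozen variables. By the Laurent phenomenon
\cite{FZ1}, each cluster variable is a Laurent polynomial with integer
coefficients in each cluster, so $\cA(Q) \subseteq \cU(Q)$.
\end{Setup}

\begin{para}[Gradings]
\label{par:gradings}
By \cite[cor.\ 6.3]{FZ4}, each cluster variable has the form
\[
  f = x_1^{g_1} \cdots x_n^{g_n} \, P(\hat{y}_1,\ldots,\hat{y}_n),
  \qquad \hat{y}_j = \prod_i x_i^{b_{ij}},
\]
where $P$ is a polynomial and $g(f) = (g_1,\ldots,g_n)$ is the $g$-vector
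of $f$.

Let $\gamma_1,\ldots,\gamma_n$ be elements of an abelian group such that
$\sum_i b_{ij}\gamma_i = 0$ for each $j$. Grade the Laurent polynomial
ring by giving $x_i$ degree $\gamma_i$. Then each $\hat{y}_j$ has degree
$0$, so $f$ is homogeneous of degree $\sum_i g_i\gamma_i$. In particular,
$\cA(Q)$ is a graded subring.

For a $\BZ$-grading, we call an element of $F$ homogeneous if it is a
quotient of homogeneous Laurent polynomials. The homogeneous elements span
a $\BZ$-graded subring of $F$.
\end{para}

\begin{para}[Restriction of $g$-vectors]
\label{par:CL}
Let $I$ be a set of vertices and let $\pi_I : \BZ^n \to \BZ^I$ be the
projection. The following is the enough $g$-pairs property, proved by
Cao--Li \cite{CL}.

For each cluster variable $f$ there are a cluster $(f_1,\ldots,f_n)$,
obtained from the initial one by mutations at vertices in $I$, and
integers $v_i \geq 0$ for $i \in I$, such that
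\[
  \pi_I\, g(f) = \sum_{i \in I} v_i \, \pi_I\, g(f_i).
\]
\end{para}

\begin{para}[Acyclic subquivers]
\label{par:BFZ}
Consider a seed with cluster $(f_1,\ldots,f_n)$ whose exchange binomials
are pairwise coprime in $\BZ[f_1,\ldots,f_n]$. Let $J$ be a set of
vertices such that the full subquiver on $J$ has no oriented cycles. Then
each cluster variable is a polynomial with integer coefficients in the
elements
\begin{equation}
\label{equ:lower_bound}
  f_i^{\pm 1} \;\; (i \notin J), \qquad f_j,\; f_j' \;\; (j \in J).
\end{equation}
Namely, work over $\BZ$ and freeze the vertices outside $J$. The resulting
seed is acyclic and coprime. By \cite[thm.\ 1.18]{BFZ}, the ring generated
by \eqref{equ:lower_bound} equals the intersection of the Laurent
polynomial rings in this seed and its neighbours. The intersection
contains each cluster variable by the Laurent phenomenon.

If $k$ has characteristic zero, then the same reasoning shows that
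$\cU(Q)$ is contained in the $k$-algebra generated by
\eqref{equ:lower_bound}, since the flat base change $\BZ \to k$ preserves
finite intersections.
\end{para}

The \emph{Markov quiver} is $1 \dbl 2 \dbl 3 \dbl 1$, where $\dbl$ denotes
a pair of parallel arrows. Each of its mutations reverses all the arrows.

\begin{Proposition}
\label{pro:degrees}
Suppose that the full subquiver of $Q$ on $I = \{1,2,3\}$ is the Markov
quiver, and that each vertex outside $I$ has as many arrows to $I$ as from
$I$. Set $\deg x_i = 1$ for $i \in I$ and $\deg x_i = 0$ for $i \notin I$.
\begin{enumerate}
  \item Each cluster variable is homogeneous of degree $\geq 0$.
  \item If a cluster variable $f$ has degree $0$, then $\pi_I\,g(f) = 0$.
  \item A cluster obtained by mutations at vertices in $I$ has variables
  of degree $1$ at the vertices in $I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $\sum_{i \in I} b_{ij} = 0$ for each $j$. By Paragraph
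\ref{par:gradings}, each cluster variable $f$ is homogeneous and $\deg f$
is the sum of the coordinates of $\pi_I\,g(f)$.

Mutations at vertices in $I$ do not change the variables outside $I$,
which have degree $0$. They preserve the full subquiver on $I$ up to
reversal of the arrows. Hence, if the variables at $I$ have degree $1$,
then each exchange binomial at a vertex in $I$ has degree $2$, and the new
variable has degree $1$. This gives (iii) by induction.

Paragraph \ref{par:CL} now gives $\deg f = \sum_{i \in I} v_i$ with
$v_i \geq 0$, which proves (i). If $\deg f = 0$, then all the $v_i$
vanish, and (ii) follows.
\end{proof}

\section{The Markov cluster algebra}
\label{sec:Markov}

Cluster algebras of rank at most two are acyclic, hence integrally closed
by \cite{Muller}. This section shows that the property already fails in
rank three.

\begin{Theorem}
\label{thm:Markov}
Let $Q$ be the Markov quiver and set
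\[
  f = \frac{x_1 (x_1^2 + x_2^2 + x_3^2)}{x_2 x_3}.
\]
Then $f^2 \in \cA(Q)$ and $f \notin \cA(Q)$. Hence $\cA(Q)$ is not
integrally closed.
\end{Theorem}

\begin{proof}
Mutating alternately at $2$ and $3$ gives cluster variables $u_n$ for
$n \in \BZ$, with $u_0 = x_2$, $u_1 = x_3$, and
$u_{n-1}u_{n+1} = u_n^2 + x_1^2$. The element
\[
  \frac{u_{n-1} + u_{n+1}}{u_n}
  = \frac{u_{n-1}^2 + u_n^2 + x_1^2}{u_{n-1}u_n}
  = \frac{u_n^2 + u_{n+1}^2 + x_1^2}{u_n u_{n+1}}
\]
is independent of $n$, and it equals $\zeta = f/x_1$. Therefore
\begin{align*}
  u_{-2}u_2 & = (\zeta u_{-1} - u_0)(\zeta u_1 - u_0) \\
  & = \zeta^2 (u_0^2 + x_1^2) - \zeta^2 u_0^2 + u_0^2 = f^2 + u_0^2,
\end{align*}
so $f^2 \in \cA(Q)$.

Each cluster variable has degree $1$ by Proposition
\ref{pro:degrees}(iii). So the degree $1$ part of $\cA(Q)$ is the linear
span of the cluster variables. There is a second grading, by
$(\BZ/2)^3$, in which $x_i$ has as its class the $i$th standard basis
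vector $e_i$. All exchange binomials have class $0$, so each cluster
variable has class $e_1$, $e_2$, or $e_3$. But $f$ is non-zero of degree
$1$ and class $e_1+e_2+e_3$, so $f \notin \cA(Q)$.
\end{proof}

\section{A quiver with five vertices}
\label{sec:frames}

We now introduce the main example. Its mutation class contains the
opposite quiver in two ways, and this section records the identities which
come from that.

\begin{Setup}
\label{set:Q}
In the rest of the paper, $Q$ is the quiver with vertices
$1,2,3,\alpha,\beta$ and arrows
\[
  1 \dbl 2 \dbl 3 \dbl 1, \qquad
  3 \to \alpha \to 2, \qquad
  2 \to \beta \to 3, \qquad
  \alpha \to \beta .
\]
We write $\cA = \cA(Q)$ and $\cU = \cU(Q)$. Proposition \ref{pro:degrees}
applies to $Q$, so $\cA = \bigoplus_{n \geq 0} \cA_n$.
\end{Setup}

\begin{Definition}
A \emph{frame} is a seed of $\cA$ together with an ordering
$\Sigma = (x_1,x_2,x_3,a,b)$ of its cluster, such that the variables have
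degrees $1,1,1,0,0$, and such that labelling the corresponding vertices by
$1,2,3,\alpha,\beta$ turns the quiver of the seed into $Q$ or $Q^{\op}$.

The initial seed is a frame which will be denoted $\Sigma_0$. When a frame
is under discussion, the symbols $x_1,x_2,x_3,a,b$ refer to its variables.
\end{Definition}

\begin{para}[Mutations of a frame]
\label{par:mutations}
The exchange relations of a frame $\Sigma$ are
\begin{equation}
\label{equ:exchange}
\begin{gathered}
  x_1 x_0 = x_2^2 + x_3^2, \qquad
  x_2 x_2' = a x_1^2 + b x_3^2, \qquad
  x_3 x_3' = a x_1^2 + b x_2^2, \\
  a y_2 = x_3 + b x_2, \qquad
  b b' = x_3 + a x_2,
\end{gathered}
\end{equation}
where we have written $x_0$ for $x_1'$ and $y_2$ for $a'$.

Mutating $Q$ successively at $\alpha$, $3$, and $2$ gives the following
arrows.
\[
\begin{array}{rl}
  \mu_\alpha Q: &
  1 \dbl 2,\;\; 3 \dbl 1,\;\; 2 \to 3,\;\; 2 \to \alpha,\;\;
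  \alpha \to 3,\;\; 2 \to \beta,\;\; \beta \to \alpha, \\[1mm]
  \mu_3\mu_\alpha Q: &
  1 \dbl 3,\;\; \alpha \dbl 1,\;\; 3 \to 2,\;\; 3 \to \alpha,\;\;
  2 \to \alpha,\;\; 2 \to \beta,\;\; \beta \to \alpha, \\[1mm]
  \mu_2\mu_3\mu_\alpha Q: &
  1 \dbl 3 \dbl \alpha \dbl 1,\;\; \alpha \to 2 \to 3,\;\;
  3 \to \beta \to \alpha,\;\; \beta \to 2.
\end{array}
\]
For $Q^{\op}$ all arrows are reversed, which does not affect the exchange
relations. So the three mutations produce cluster variables $y_2$, $y_3$,
$a^*$ satisfying
\begin{equation}
\label{equ:sigma}
  a y_2 = x_3 + b x_2, \qquad
  x_3 y_3 = x_1^2 + x_2 y_2, \qquad
  a^* x_2 = y_3 + b y_2 .
\end{equation}
Their degrees are $1$, $1$, $0$.

The exchange binomials of $\mu_\alpha\Sigma$ at $1,2,3,\alpha,\beta$ are
\begin{equation}
\label{equ:middle}
  x_2^2 + x_3^2, \quad x_1^2 + b x_3 y_2, \quad x_1^2 + x_2 y_2, \quad
  x_3 + b x_2, \quad x_2 + y_2 .
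\end{equation}
In each of \eqref{equ:exchange} and \eqref{equ:middle}, the five binomials
are distinct irreducible polynomials over $\BZ$. Hence Paragraph
\ref{par:BFZ} applies to both $\Sigma$ and $\mu_\alpha\Sigma$.
\end{para}

\begin{Lemma}
\label{lem:moves}
If $\Sigma$ is a frame, then so are
\[
  \tau\Sigma = (x_0,x_2,x_3,b,a), \qquad
  \sigma\Sigma = (x_1,y_2,y_3,a^*,b).
\]
We have $\tau\tau\Sigma = \sigma\sigma\Sigma = \Sigma$.
\end{Lemma}

\begin{proof}
Mutation at $1$ reverses the three double arrows of $Q$ and leaves the
other arrows unchanged. Interchanging the labels $\alpha$ and $\beta$ then
gives $Q^{\op}$. So $\tau\Sigma$ is a frame, and it is clear that
$\tau\tau\Sigma = \Sigma$.

Interchanging the labels $2$ and $\alpha$ in $\mu_2\mu_3\mu_\alpha Q$ also
gives $Q^{\op}$, so $\sigma\Sigma$ is a frame. The system
\eqref{equ:sigma} is invariant under interchanging $(x_2,x_3,a)$ with
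$(y_2,y_3,a^*)$, whence $\sigma\sigma\Sigma = \Sigma$.
\end{proof}

\begin{Notation}
\label{not:frame}
For a frame $\Sigma$, let $b^*$ be the cluster variable which plays the
role of $a^*$ for $\tau\Sigma$. Set $y_1 = x_1$ and
$y_0 = (y_2^2+y_3^2)/x_1$, so that $y_0,\ldots,y_3$ play the roles of
$x_0,\ldots,x_3$ for $\sigma\Sigma$. Finally, set
\[
  M = \frac{a x_1 + b x_0}{x_2 x_3}
    = \frac{a x_1^2 + b x_2^2 + b x_3^2}{x_1 x_2 x_3},
  \qquad z_i = M x_i \;\; (0 \leq i \leq 3).
\]
The element $M$ has degree $-1$, and the $z_i$ have degree $0$.
\end{Notation}

\begin{Lemma}
\label{lem:identities}
The frames $\Sigma$, $\tau\Sigma$, and $\sigma\Sigma$ give the same
element $M$, and the following identities hold.
\begin{enumerate}
  \item $x_2' = z_3 x_1 - b x_2$ and $x_3' = z_2 x_1 - b x_3$.

  \smallskip

  \item $a y_3 = z_2 x_1 + x_2 - b x_3$ and
  $a^2 y_0 = (1+b^2) x_0 + 2 z_2 (x_2 - b x_3) + z_2^2 x_1$.

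  \smallskip

  \item $a a^* = z_1 + 1 + b^2$ and $b b^* = z_0 + 1 + a^2$.

  \smallskip

  \item $z_2^2 + z_3^2 = z_0 z_1$ and $z_2 z_3 = a z_1 + b z_0$.

  \smallskip

  \item Mutation of $\mu_\alpha\Sigma$ at $2$ produces the cluster
  variable $a^* x_3 - y_2$.

  \smallskip

  \item With $p = M x_2$ and $q = M y_2$, we have
  \[
    (p^2 + z_1) + a^2 (q^2 + z_1) = b \, (z_1 b^* + 2apq - b p^2).
  \]
\end{enumerate}
\end{Lemma}

\begin{proof}
The first formula for $M$ shows that it is unchanged by $\tau$. Invariance
under $\sigma$ will follow from (iii).

(i) By \eqref{equ:exchange} we have $x_i x_i' = M x_1x_2x_3 - b x_i^2$ for
$i = 2,3$.

(ii) Equations \eqref{equ:sigma} give
$a x_3 y_3 = a x_1^2 + b x_2^2 + x_2x_3$. So $a y_3 = x_3' + x_2$, and the
first identity follows from (i). For the second, expand
\[
  a^2 x_1 y_0 = (x_3 + b x_2)^2 + \big( z_2 x_1 + (x_2 - b x_3) \big)^2
\]
and use $(x_3 + b x_2)^2 + (x_2 - b x_3)^2 = (1+b^2)\,x_0x_1$.

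(iii) By \eqref{equ:sigma} and (ii),
\[
  a a^* x_2 = a y_3 + b \, a y_2 = z_2 x_1 + (1+b^2) x_2
            = (z_1 + 1 + b^2)\,x_2 .
\]
This gives the first identity, and applying it to $\tau\Sigma$ gives the
second. It also shows $M = (aa^* - 1 - b^2)/x_1$. This is unchanged by
$\sigma$, which fixes $x_1$ and $b$ and interchanges $a$ and $a^*$.

(iv) Multiply $x_2^2 + x_3^2 = x_0x_1$ by $M^2$ and
$M x_2x_3 = a x_1 + b x_0$ by $M$.

(v) Equations \eqref{equ:sigma} give
$x_2(a^* x_3 - y_2) = x_1^2 + b x_3 y_2$. Compare with
\eqref{equ:middle}.

(vi) By (iii) and (iv) we have $z_1 b b^* = p^2 + z_3^2 + z_1(1+a^2)$.
Now substitute $z_3 = aq - bp$, which is the first equation of
\eqref{equ:sigma} multiplied by $M$.
\end{proof}

\begin{Remark}
\label{rmk:quartic}
Lemma \ref{lem:identities}(iii) shows that $z_0$ and $z_1$ belong to the
algebra $k[a,b,a^*,b^*]$. By part (iv), both $z_2$ and $z_3$ are roots of
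\[
  T^4 - z_0z_1\,T^2 + (a z_1 + b z_0)^2 .
\]
So all the $z_i$ are integral over $k[a,b,a^*,b^*]$, which is a subalgebra
of $\cA_0$.
\end{Remark}

\section{Failure of normality}
\label{sec:not_normal}

\begin{Setup}
In this section we use the initial frame $\Sigma_0$. Each $b_{1j}$ is
even, so Paragraph \ref{par:gradings} provides a grading by $\BZ/2$ in
which $x_1$ is odd and $x_2,x_3,a,b$ are even. The parity of a cluster
variable is the parity of the first coordinate of its $g$-vector.

We write $\fp = \bigoplus_{n > 0} \cA_n$. This is a prime ideal with
$\cA/\fp \cong \cA_0$.
\end{Setup}

\begin{Theorem}
\label{thm:not_normal}
The element
\[
  z_2 = \frac{a x_1^2 + b x_2^2 + b x_3^2}{x_1 x_3}
\]
is integral over $\cA$, but belongs neither to $\cA$ nor to the
localisation $\cA_{\fp}$. In particular, $\cA$ is not integrally closed.
\end{Theorem}

\begin{proof}
The element $z_2$ lies in the fraction field $F$ of $\cA$, and it is
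integral over $\cA$ by Remark \ref{rmk:quartic}.

No cluster variable has negative degree, so $\cA_0$ is generated by the
cluster variables of degree $0$. These are even by Proposition
\ref{pro:degrees}(ii). Hence each element of $\cA_0$ is even.

Suppose that $s z_2 = t$ with $s,t \in \cA$ and $s \notin \fp$. Since
$z_2$ has degree $0$, the components of degree $0$ satisfy
$s_0 z_2 = t_0$, and $s_0 \neq 0$. But $z_2$ is odd, so $s_0 z_2$ is
non-zero and odd, while $t_0$ is even. This is a contradiction.
\end{proof}

\section{Finite generation}
\label{sec:finite}

In this section we prove that $\cA$ is integral over a finitely generated
subalgebra. The proof uses valuations. For a given valuation, we first
show that a frame which is locally minimal in a suitable sense controls
all cluster variables. Then we show that such a frame can be found among
$\Sigma_0$ and its two neighbours.

\begin{Setup}
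Let $R$ be the subalgebra of $\cA$ generated by the cluster variables
\[
  x_0,\; x_1,\; x_2,\; x_3,\; a,\; b,\; a^*,\; b^*
\]
associated with the three frames $\Sigma_0$, $\sigma\Sigma_0$,
$\sigma\tau\Sigma_0$. The last two frames each contribute three new
variables of degree $1$ and one new variable of degree $0$, so sixteen
generators suffice. The fraction field of $R$ is $F$.

Let $\nu$ be a valuation of $F$, with values in any ordered abelian group,
which is non-negative on $R$. For a frame $\Sigma$, set
\[
  m(\Sigma) = \min \{\, \nu(x_0), \nu(x_1), \nu(x_2), \nu(x_3) \,\}.
\]
We say that $\Sigma$ is \emph{bounded} if $\nu$ is non-negative on $a$,
$b$, $a^*$, $b^*$, and that $\Sigma$ is \emph{locally minimal} if
$m(\Sigma) \leq m(\sigma\Sigma)$ and
$m(\Sigma) \leq m(\sigma\tau\Sigma)$.

The value $m(\Sigma)$ and both of these properties are unchanged when
$\Sigma$ is replaced by $\tau\Sigma$. The frames $\Sigma_0$,
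$\sigma\Sigma_0$, $\sigma\tau\Sigma_0$ are bounded, and $m$ is
non-negative on them.
\end{Setup}

\begin{Lemma}
\label{lem:bounded}
Let $\Sigma$ be a bounded frame.
\begin{enumerate}
  \item We have $\nu(z_i) \geq 0$ for each $i$. That is,
  $\nu(M) + m(\Sigma) \geq 0$.
  \item If $\nu(a) = 0$, then $m(\sigma\Sigma) \geq m(\Sigma)$.
  \item If $\nu(b) = 0$, then $m(\sigma\tau\Sigma) \geq m(\Sigma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) This follows from Remark \ref{rmk:quartic}, because valuation rings
are integrally closed.

(ii) We have $y_1 = x_1$. By \eqref{equ:sigma} and Lemma
\ref{lem:identities}(ii), the elements $a y_2$, $a y_3$, and $a^2 y_0$ are
linear combinations of $x_0,\ldots,x_3$ with coefficients in $k[b,z_2]$.
These coefficients have non-negative value by (i).

(iii) Apply (ii) to $\tau\Sigma$.
\end{proof}

\begin{Proposition}
\label{pro:chart}
Let $\Sigma$ be a bounded and locally minimal frame. Suppose that
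$\nu(a) = 0$, or that $\nu(b) = 0$, or that $\sigma\Sigma$ is bounded.
Then each cluster variable $f$ satisfies
\[
  \nu(f) \geq \deg(f) \, m(\Sigma).
\]
If $k$ has characteristic zero, then so does each non-zero homogeneous
element of $\cU$.
\end{Proposition}

\begin{proof}
For a non-zero homogeneous element $f \in F$, set
$\bar{\nu}(f) = \nu(f) - \deg(f)\,m(\Sigma)$. The homogeneous elements
with $\bar{\nu} \geq 0$ span a graded subalgebra $S$ of $F$. A non-zero
homogeneous element belongs to $S$ if and only if $\bar{\nu} \geq 0$, and
it is a unit of $S$ if and only if $\bar{\nu} = 0$.

By Paragraph \ref{par:BFZ}, it is enough to find a seed and an acyclic set
of vertices $J$ for which the elements \eqref{equ:lower_bound} belong to
$S$. The seed will be $\Sigma$ or $\mu_\alpha\Sigma$, possibly after
replacing $\Sigma$ by $\tau\Sigma$.

Since $\Sigma$ is bounded and locally minimal, $S$ contains $a$, $b$,
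$a^*$, $b^*$ and all the $x_i$ and $y_i$. It contains $M$ and the $z_i$ by
Lemma \ref{lem:bounded}(i). Hence it contains $x_2'$ and $x_3'$ by Lemma
\ref{lem:identities}(i), and it clearly contains $a^*x_3 - y_2$. At least
one of $x_0,\ldots,x_3$ is a unit. There are now two cases.

\emph{Case 1: One of $a$ and $b$ is a unit.} Replacing $\Sigma$ by
$\tau\Sigma$ if necessary, we can assume that $b$ is a unit. If $x_0$ is a
unit, then $b x_0 = z_3 x_2 - a x_1$ shows that $x_1$ or $x_2$ is a unit.
So one of $x_1,x_2,x_3$ is a unit, and we use the corresponding line of
the following table.
\[
\begin{array}{c|c|c|c|c}
  \text{unit} & \text{seed} & J & \text{arrows within $J$} &
  \text{mutated variables} \\ \hline
  x_1 & \mu_\alpha\Sigma & \{2,3,\alpha\} &
  2 \to \alpha \to 3,\;\; 2 \to 3 & a^*x_3 - y_2,\;\; y_3,\;\; a \\
  x_2 & \Sigma & \{1,3,\alpha\} &
  3 \dbl 1,\;\; 3 \to \alpha & x_0,\;\; x_3',\;\; y_2 \\
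  x_3 & \Sigma & \{1,2,\alpha\} &
  1 \dbl 2,\;\; \alpha \to 2 & x_0,\;\; x_2',\;\; y_2
\end{array}
\]
The arrows are listed up to simultaneous reversal. In each line, $J$ is
acyclic, the two variables outside $J$ are units, and the variables in $J$
belong to $S$ along with their mutations.

\emph{Case 2: Neither $a$ nor $b$ is a unit.} Then $\sigma\Sigma$ is
bounded by assumption. Write $\equiv$ for congruence modulo the maximal
ideal of the valuation ring of $\nu$. The elements $p = Mx_2$, $q = My_2$,
and $My_3$ belong to $S$ and have degree $0$, so they lie in this
valuation ring.

We have $a \equiv b \equiv 0$, so $z_0 \equiv z_1 \equiv -1$ by Lemma
\ref{lem:identities}(iii), and $z_3 = aq - bp \equiv 0$. Lemma
\ref{lem:identities}(iv) now gives $p^2 \equiv 1$. In particular,
$z_1 = Mx_1$ and $p = Mx_2$ are units of $S$, and hence so are $M$, $x_1$,
and $x_2$.

Multiplying the second equation of \eqref{equ:sigma} by $M^2$ gives
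$z_3 \cdot My_3 = z_1^2 + pq$. So $pq \equiv -1$, whence $q \equiv -p$.
Since the characteristic of $k$ is not $2$, it follows that
\begin{equation}
\label{equ:difference}
  \nu(q - p) = 0.
\end{equation}

Apply Lemma \ref{lem:identities}(vi) to the bounded frames $\Sigma$ and
$\sigma\Sigma$. Passing from one to the other fixes $z_1$ and $b$,
interchanges $p$ and $q$, and interchanges $a$ and $a^*$. So both of the
elements
\[
  (p^2 + z_1) + a^2 (q^2 + z_1), \qquad
  (a^*)^2 (p^2 + z_1) + (q^2 + z_1)
\]
have value at least $\nu(b)$. The determinant $1 - (aa^*)^2$ of this
system is congruent to $1$. Hence $p^2 + z_1$ and $q^2 + z_1$ have value
at least $\nu(b)$, and so does their difference $(q-p)(q+p)$. By
\eqref{equ:difference} we get $\nu(p+q) \geq \nu(b)$. As $M$ is a unit of
$S$, this shows
\[
  \frac{x_2 + y_2}{b} = \frac{p+q}{bM} \in S.
\]

Now use the seed $\mu_\alpha\Sigma$ and the set $J = \{3,\alpha,\beta\}$.
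Up to reversal, the arrows within $J$ are $\beta \to \alpha \to 3$, so $J$
is acyclic. The variables $x_1$, $x_2$ outside $J$ are units. The
variables in $J$ are $x_3$, $y_2$, $b$, and by \eqref{equ:middle} their
mutations are $y_3$, $a$, $(x_2+y_2)/b$. All six belong to $S$.
\end{proof}

\begin{Lemma}
\label{lem:minimum}
One of the frames $\Sigma_0$, $\sigma\Sigma_0$, $\sigma\tau\Sigma_0$
satisfies the conditions of Proposition \ref{pro:chart}.
\end{Lemma}

\begin{proof}
If $\Sigma_0$ is locally minimal, then it satisfies the conditions because
$\Sigma_0$ and $\sigma\Sigma_0$ are bounded.

Otherwise, let $\Sigma$ be one of $\Sigma_0$ and $\tau\Sigma_0$ such that
$m(\sigma\Sigma) < m(\Sigma)$. Both $\Sigma$ and $\sigma\Sigma$ are
bounded. We use Notation \ref{not:frame} for $\Sigma$.

Lemma \ref{lem:bounded}(ii) gives $\nu(a) > 0$. The frames $\Sigma$ and
$\sigma\Sigma$ have the same element $M$, so Lemma \ref{lem:bounded}(i),
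applied to $\sigma\Sigma$, gives
\[
  \nu(z_1) \geq \nu(M) + m(\Sigma) > \nu(M) + m(\sigma\Sigma) \geq 0 .
\]
Hence $1 + b^2 = aa^* - z_1$ has positive value, which forces
$\nu(b) = 0$.

But $b$ is also the last variable of $\sigma\Sigma$. So Lemma
\ref{lem:bounded}(iii), applied to $\sigma\Sigma$, gives
$m(\sigma\tau\sigma\Sigma) \geq m(\sigma\Sigma)$. Moreover,
$m(\sigma\sigma\Sigma) = m(\Sigma) > m(\sigma\Sigma)$. Thus $\sigma\Sigma$
is bounded and locally minimal, and its last variable has value $0$.
\end{proof}

\begin{Theorem}
\label{thm:finite}
The cluster algebra $\cA$ is a finite module over $R$. In particular, it
is a finitely generated $k$-algebra.
\end{Theorem}

\begin{proof}
Let $\Sigma$ be the frame provided by Lemma \ref{lem:minimum}, and recall
that $m(\Sigma) \geq 0$. If $f$ is a cluster variable, then
$\deg f \geq 0$ by Proposition \ref{pro:degrees}(i), so Proposition
\ref{pro:chart} gives
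\[
  \nu(f) \geq \deg(f)\,m(\Sigma) \geq 0 .
\]
This holds for each valuation $\nu$ which is non-negative on $R$. By
\cite[thm.\ 10.4]{Matsumura}, it follows that $\cA$ is contained in the
integral closure $\overline{R}$ of $R$ in $F$.

Since $R$ is a finitely generated domain over a field, $\overline{R}$ is a
finite $R$-module by \cite[cor.\ 13.13]{Eisenbud}. As $R$ is noetherian,
the submodule $\cA$ is also finite.
\end{proof}

\section{The normalisation}
\label{sec:normalisation}

By Theorems \ref{thm:not_normal} and \ref{thm:finite}, the cluster algebra
$\cA$ is a noetherian domain which is not normal, and hence not a Krull
domain. This section describes the failure more precisely.

\begin{Theorem}
\label{thm:normalisation}
The five-dimensional variety $\operatorname{Spec}\cA$ has the following
properties.
\begin{enumerate}
  \item The prime ideal $\fp$ has height one, and
  $\operatorname{Spec}\cA$ is singular along the divisor which it defines.

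  \smallskip

  \item If $k$ has characteristic zero, then the integral closure of $\cA$
  in $F$ is $\bigoplus_{n \geq 0} \cU_n$, where $\cU_n$ is the degree $n$
  part of the upper cluster algebra.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Use the initial frame. The elements of degree $0$ in $F$ form the
field $F_0 = k(a,b,x_1/x_3,x_2/x_3)$, which has transcendence degree $4$.
Since $x_i/x_3 = z_i/z_3$, Remark \ref{rmk:quartic} shows that $F_0$ is
algebraic over the fraction field of $\cA_0$. So $\cA/\fp \cong \cA_0$ has
dimension $4$. As $\cA$ is a finitely generated domain of dimension $5$,
the ideal $\fp$ has height one. The local ring $\cA_{\fp}$ is not
integrally closed by Theorem \ref{thm:not_normal}, so it is not regular.

(ii) The ring $\cU$ is graded and integrally closed, since it is an
intersection of Laurent polynomial rings in homogeneous variables. Hence
it contains the integral closure of $\cA$. Let $f \in \cU$ be non-zero and
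integral over $\cA$, satisfying a monic equation of degree $r$. If the
lowest component of $f$ had degree $n < 0$, then $f^r$ would be the only
term of the equation with a non-zero component of degree $rn$, because
$\cA$ is non-negatively graded. So $f \in \bigoplus_{n \geq 0}\cU_n$.

Conversely, let $f \in \cU_n$ with $n \geq 0$. The last statement of
Proposition \ref{pro:chart} shows that the proof of Theorem
\ref{thm:finite} applies to $f$. So $f$ is integral over $R$, and hence
over $\cA$.
\end{proof}

\begin{Remark}
The assumption on the characteristic in Setup \ref{set:blanket} was only
used to obtain \eqref{equ:difference}. Theorems \ref{thm:Markov} and
\ref{thm:not_normal} therefore hold over any field. We do not know whether
$\cA$ is finitely generated in characteristic $2$.

It would be interesting to decide whether a quiver with fewer than five
vertices can have a noetherian cluster algebra which is not normal.
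\end{Remark}

\end{document}
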